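\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\idd}{i\partial\bar{\partial}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The local $\partial\bar\partial$-lemma on singular spaces]{Local $\partial\bar{\partial}$-lemma and K\"ahler potentials for closed smooth forms on normal and maximal spaces}
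\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
It is shown that every smooth closed real $(1,1)$-form on a normal complex space has smooth local $\idd$-potentials. Hence the Bott-Chern group defined by closed forms equals the one defined by potentials, which answers a question of D.-V.~Vu. The potentials are constructed formally on the complexification, realized on a resolution and then descended. On an arbitrary reduced space one obtains continuous potentials, and it follows that a maximal (weakly normal) space with a closed Hermitian form is K\"ahler. Examples show that normality and maximality cannot be dropped from these statements. Finally, the normal K\"ahler spaces on which every closed Hermitian form is itself a K\"ahler form are characterized by a condition on torsion differentials. A normal projective surface violating this condition is constructed, which settles a second question of Vu.

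\tableofcontents

\section{Introduction}

A K\"ahler form on a complex manifold can be described either as a closed Hermitian form or as a form with strictly plurisubharmonic local potentials. The two descriptions agree because of the local $\partial\db$-lemma. Its proof uses the lemmas of Poincar\'e and Dolbeault-Grothendieck, and both fail on singular spaces \cite{Re}, \cite[Example 1.1]{AS}. Since Grauert \cite{Gr}, the existence of potentials has therefore been made part of the definitions in singular K\"ahler geometry, see e.g.\ \cite{Va,EGZ,BG}. A closed Hermitian form is only called \emph{weakly K\"ahler} \cite{Vu}, and a reduced complex space $X$ has two Bott-Chern groups
\[
H^{1,1}_{\mathrm{BC}}(X,\R)\subseteq \widetilde H^{1,1}_{\mathrm{BC}}(X,\R).
\]
The larger one consists of all smooth closed real $(1,1)$-forms modulo $\idd C^\infty(X,\R)$. The smaller one consists of the classes of forms with smooth local potentials.

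In his work on the Demailly-P\u{a}un theorem for weakly K\"ahler spaces, Vu leaves two questions open \cite[Section 2 and Remark 2.4(i)]{Vu}. Are the two groups equal on a normal K\"ahler space? Is there a weakly K\"ahler form on a normal space which is not a K\"ahler form? He expects that closed forms do not have local potentials in general. The main result of this paper is that on normal spaces they always do.

\begin{thm*}[\ref{main}]
Let $X$ be a normal complex space. Then every smooth closed real $(1,1)$-form on $X$ has smooth local potentials. In particular, $H^{1,1}_{\mathrm{BC}}(X,\R)=\widetilde H^{1,1}_{\mathrm{BC}}(X,\R)$.
\end{thm*}

The space need not be compact or K\"ahler, and the singularities need not be rational or isolated. Beyond the normal case the situation is as follows.

\begin{thm*}[\ref{cont}, \ref{kaehler}, \ref{exmax} and \ref{excompact}]
Let $X$ be a reduced complex space.
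\begin{enumerate}[(i)]
\item Every smooth closed real $(1,1)$-form has local potentials which are continuous on $X$ and smooth on the normalization.
\item If $X$ is maximal and weakly K\"ahler, then $X$ is K\"ahler. If $X$ is normal, then the class of every weakly K\"ahler form contains a K\"ahler form.
\item There is a maximal surface on which the potentials in (i) cannot be chosen smooth. There is a compact surface which is weakly K\"ahler but not K\"ahler.
\end{enumerate}
\end{thm*}

Statement (ii) concerns spaces and classes. For individual forms one more obstruction remains, and it answers the second question.

\begin{thm*}[\ref{criterion} and \ref{exnormal}]
Let $X$ be a normal K\"ahler space. Every weakly K\"ahler form on $X$ is a K\"ahler form if and only if, for every $x\in X$, the torsion of $\Omega^1_{X,x}$ is contained in $\mm_x\Omega^1_{X,x}$. There is a normal projective surface on which this condition fails.
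\end{thm*}

The method comes from T.~Kurbach's work \cite{Ku} on the Riemann-Hilbert correspondence with singular fibers. He pulls a flat connection back to a resolution, uses that it is trivial along the fibers to solve it near a whole fiber, and descends the solution. He also reads real analytic $\db$-operators as holomorphic relative connections on the complexification, which is locally $X\times\bar X$. Here both ideas are applied to the Taylor series of a smooth form. Two further steps are needed for smooth data: the removal of a flat error term, and a descent theorem for smooth functions, which is due to Bierstone and Milman \cite{BM}. The strategy is described in subsection~\ref{strategy}. The passage from a potential to a function on $X\times\bar X$ goes back to Calabi \cite{Ca}.

The closest earlier results are the following. Poincar\'e lemmas for holomorphic reflexive $1$-forms were obtained in \cite{GKP,Jo} under assumptions on the singularities. For rational singularities, Bott-Chern classes are descended from a resolution in \cite[Lemma 3.3]{HP}. The equation $\db u=\alpha$ with smooth data is solved in \cite{AS}, with solutions that are smooth on the regular part. None of these results yields a smooth potential for a given form. For compact spaces, Vu shows that a weakly K\"ahler class is K\"ahler if it is already known to lie in $H^{1,1}_{\mathrm{BC}}(X,\R)$ \cite[Corollary 1.2]{Vu}. Do and Vu \cite{DV} construct smooth K\"ahler currents which are not K\"ahler forms, but these are not Hermitian.

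The paper is organized as follows. Section~\ref{prelim} fixes the definitions and states the theorems that are used. Formal potentials are constructed in Section~\ref{formal}. Section~\ref{examples} gives the two non-normal examples. The local $\partial\db$-lemma is proven in Section~\ref{lemma} and applied to weakly K\"ahler forms in Section~\ref{weakly}. Some remaining questions are listed in Section~\ref{conclusion}.

\section{Smooth forms, resolutions and formal functions}\label{prelim}

This section gathers the standard material. All complex spaces are reduced and second countable. A space is \emph{maximal} if every continuous function on an open subset which is holomorphic on the regular part is holomorphic. Normal spaces are maximal.

\begin{defn}
A \emph{smooth form} on $X$ is a form on $X_\reg$ which, near every point of $X$, is the restriction of a smooth form under a local embedding into $\C^N$. A \emph{smooth potential} of a real $(1,1)$-form $\theta$ is a real smooth function $\varphi$ with $\idd\varphi=\theta$ on $X_\reg$.

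A smooth real $(1,1)$-form is \emph{Hermitian} if it is locally the restriction of a positive definite form. It is \emph{weakly K\"ahler} if it is Hermitian and closed. It is \emph{K\"ahler} if it is locally the restriction of $\idd\rho$ for a smooth strictly plurisubharmonic function $\rho$ on the ambient space. A space is (weakly) K\"ahler if it carries such a form.
\end{defn}

These notions can be tested in any local embedding \cite[Lemma 2.1]{Vu}. The term ``weakly K\"ahler'' has a different meaning in \cite{Va}. Smooth forms can be pulled back functorially along all holomorphic maps, including maps into the singular set, and the pull-back commutes with $\partial$ and $\db$ \cite[\S1]{De}.

Two theorems will be used to descend from a resolution. The first is Grauert's comparison theorem.

\begin{thm}\label{grauert}
Let $q\colon S\to X$ be a proper holomorphic map, $\mathcal G$ a coherent sheaf on $S$ and $x\in X$. Then $(R^jq_*\mathcal G)_x$ is a finite $\OO_{X,x}$-module, and its $\mm_x$-adic completion is canonically isomorphic to
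\[
\varprojlim_m H^j\bigl(q^{-1}(x),\mathcal G/\mm_x^m\mathcal G\bigr).
\]
In particular, $(R^jq_*\mathcal G)_x$ injects into this limit.
\end{thm}

\begin{proof}
See \cite[Chapter III]{BS}. The last statement is Krull's intersection theorem.
\end{proof}

A smooth function or form is \emph{flat} along a set if its Taylor series vanishes at every point of the set.

\begin{thm}\label{composite}
Let $q\colon S\to B$ be a proper real analytic map of real analytic manifolds with semianalytic image, and let $u\in C^\infty(S)$. Suppose that for every $x\in q(S)$ there is $\psi_x\in C^\infty(B)$ such that $u-q^*\psi_x$ is flat along $q^{-1}(x)$. Then $u=q^*\varphi$ for some $\varphi\in C^\infty(B)$.
\end{thm}

\begin{proof}
This is \cite[Theorem 1.1]{BM}, since semianalytic sets are Nash subanalytic.
\end{proof}

Pluriharmonic functions have no monodromy near a compact fiber.

\begin{lem}\label{ph}
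Let $q\colon S\to X$ be a proper holomorphic map from a manifold, and let $g$ be real and pluriharmonic near $F=q^{-1}(x)$. Then $g=\re h$ near $F$, where $h$ is holomorphic and $\im h=0$ on $F$. In particular, a smooth real function $g$ on a normal space with $\idd g=0$ is locally the real part of a holomorphic function.
\end{lem}

\begin{proof}
By the maximum principle, $g$ is locally constant on the compact analytic set $F$. For $y\in F$ let $h_y$ be the unique holomorphic germ with $\re h_y=g$ and $\im h_y(y)=0$. Its real part is constant on $F$ near $y$, so $h_y$ is constant there as well. Hence the germs $h_y$ form a section of $\OO_S$ over $F$, which extends to a neighbourhood. For the last statement take $q$ to be a resolution and use $q_*\OO_S=\OO_X$.
\end{proof}

\begin{defn}
Let $X$ be normal and of positive dimension at $x$. A resolution $\pi\colon Y\to X$ of a neighbourhood of $x$ is \emph{adapted to $x$} if every point of $F=\pi^{-1}(x)$ is the center of a coordinate polydisc, with coordinates $t$, on which the ideal $I=\mm_x\OO_Y$ is generated by a monomial $t^a$. Such polydiscs are called \emph{adapted}.
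\end{defn}

By Hironaka's theorems \cite{BM97}, every resolution is dominated near $x$ by an adapted one. The fiber $F$ is compact, and it is connected because $X$ is normal.

\begin{rem}\label{flat}
Let $X\subseteq\C^N$ locally, with $x=0$. On an adapted polydisc, $|\pi|$ is locally comparable to $|t^a|$, and $|t^a|\geq\operatorname{dist}(t,F)^{|a|}$. If a smooth function is flat along $F$, then all its derivatives are locally $O(\operatorname{dist}(t,F)^k)$ for every $k$. Its quotient by any power of $t^a$ therefore extends smoothly by zero.
\end{rem}

\section{Formal potentials on the complexification}\label{formal}

In this section a closed $(1,1)$-form is integrated to infinite order at a point. Throughout, $X$ is a normal analytic subset of an open set in $\C^N$, the point under consideration is $x=0$, and $\pi\colon Y\to X$ is adapted to $x$.

\begin{con}\label{complexification}
Let $\bar X$ and $\bar Y$ be the conjugate spaces, with holomorphic coordinates $w=\bar z$ and $s=\bar t$. Put
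\[
Z=Y\times\bar Y,\qquad \Pi=\pi\times\bar\pi\colon Z\to X\times\bar X,\qquad E=F\times\bar F,
\]
and let $J\subseteq\OO_Z$ be generated by the maximal ideal of the origin. The set $E$ is connected. The space $X\times\bar X$ is normal, so $\Pi_*\OO_Z=\OO_{X\times\bar X}$. On a product of adapted polydiscs, again called adapted, one has $J=(t^a,s^b)$.

A sequence $(g_m)$ of holomorphic functions or forms on an open set $V\subseteq Z$ is called \emph{Cauchy} if $g_{m+1}-g_m$ has coefficients in $J^m$ for all $m$. At every $e\in E\cap V$ the Taylor series of the $g_m$ then converge to a formal series $\hat g_e$, and $\hat g_e\equiv g_m$ modulo $J^m\hat\OO_{Z,e}$. A derivative of a Cauchy sequence is Cauchy after a shift of the index.
\end{con}

The Taylor series of a form on $Y$ only gives information at the diagonal points $(y,y)\in E$. The following identity principle spreads it over all of $E$.

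\begin{lem}\label{identity}
Let $(g_m)$ be Cauchy on $V$ and let $E\cap V$ be connected. If $\hat g_e=0$ for one $e\in E\cap V$, then this holds for all $e\in E\cap V$.
\end{lem}

\begin{proof}
One may assume that the $g_m$ are functions. Since $J^m\hat\OO_{Z,e}\cap\OO_{Z,e}=J^m_e$, one has $\hat g_e=0$ if and only if $g_m\in J^m_e$ for all $m$. Let $A$ be the set of these points. Let $e\in E\cap V$ and let $P\subseteq V$ be an adapted polydisc centered at $e$.

If $e\in A$, then every monomial in the power series of $g_m$ lies in the monomial ideal $J^m$. Hence $g_m$ is a section of $J^m$ on all of $P$, and $A$ is open.

Suppose that $P$ contains a point $e'\in A$. It lies on a coordinate subspace $L=\{t_j=s_k=0\}\subseteq E$, and $g_m\in(t_j,s_k)^m$ near $e'$. The derivatives of $g_m$ of order less than $m$ thus vanish on an open subset of $L\cap P$. They then vanish on $L\cap P$, in particular at $e$. Hence $\hat g_e=0$, and $A$ is closed.
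\end{proof}

One can now integrate in both factors of $Z$, starting from the fiber.

\begin{prop}\label{formalpot}
Let $\theta$ be a smooth closed real $(1,1)$-form on $X$. Then there is a real function $\varphi\in C^\infty(\C^N)$ such that $\pi^*(\theta-\idd\varphi)$ is flat along $F$.
\end{prop}

\begin{proof}
Let $\Theta=\sum\Theta_{jk}\,dz_j\wedge d\bar z_k$ represent $\theta$ near $0$. Replace the coefficients by their Taylor polynomials of degree less than $m$, substitute $w$ for $\bar z$, and pull back by $\Pi$. This gives a Cauchy sequence $(\alpha_m)$ of holomorphic $2$-forms on $Z$, locally of the shape $\sum a_{jk}\,dt_j\wedge ds_k$. For $y\in F$, the substitution $s=\bar t$ turns $\hat\alpha_{(y,y)}$ into the Taylor series of the closed form $\pi^*\theta$ at $y$. Hence $d\hat\alpha_{(y,y)}=0$, and Lemma~\ref{identity} gives $d\hat\alpha_e=0$ for all $e\in E$.

Write $Dg=\sum\frac{\partial^2g}{\partial t_j\partial s_k}\,dt_j\wedge ds_k$. This operator does not depend on the coordinates of the two factors. On an adapted polydisc $P$ define
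\[
K\Bigl(\sum a_{jk}\,dt_j\wedge ds_k\Bigr)=\sum_{j,k}t_js_k\int_0^1\!\!\int_0^1a_{jk}(\lambda t,\mu s)\,d\lambda\,d\mu,\qquad g^P_m=K\alpha_m .
\]
The operator $K$ preserves monomial ideals, so $(g_m^P)$ is Cauchy. It has two further properties.

First, $D\hat g^P_e=\hat\alpha_e$ for all $e\in E\cap P$. At the center of $P$ this is the radial Poincar\'e lemma for formal series, applied in $t$ and then in $s$. At the other points it follows from Lemma~\ref{identity}, applied to $(Dg^P_{m+2}-\alpha_m)$.

Second, $g^P_m$ vanishes on $F\times\bar Y$ and on $Y\times\bar F$. Indeed, if $t\in F$, then the segment $\lambda t$ lies in $F$, so $\pi$ is constant on it. As $\alpha_m$ is a pull-back under $\Pi$, this gives $\sum_jt_ja_{jk}(\lambda t,\mu s)=0$. The same argument applies to $s$.

A formal series at $e=(y,y')$ which is annihilated by $D$ is the sum of a series in $t$ and a series in $s$. It is zero if it vanishes on $\{y\}\times\bar Y$ and on $Y\times\{y'\}$. The two properties therefore determine $\hat g_e^P$ independently of $P$. It follows that the $g^P_m$ agree modulo $J^m$ on overlaps, and they define an element of $\varprojlim H^0(E,\OO_Z/J^m)$. By Theorem~\ref{grauert}, this element is the pull-back of a formal series $\hat\varphi(z,w)$.

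By Borel's lemma there is a smooth function $\varphi_0$ with Taylor series $\hat\varphi(z,\bar z)$ at $0$. The first property at the points $(y,y)$ says that $\pi^*(\theta-\partial\db\varphi_0)$ is flat along $F$. Since $\theta$ is real, $\varphi=\im\varphi_0$ has the required property.
\end{proof}

\section{Examples of closed forms without smooth potentials}\label{examples}

Before the positive results are proven, two examples show which assumptions are needed. Both are built from the curve in \cite[Example 1.1]{AS}, which carries a holomorphic $1$-form without a holomorphic primitive. A curve with this property is also the source of the example in \cite[Section 8]{Ku}. Put
\[
z(t)=t^3,\qquad w(t)=t^7+t^8,\qquad h(t)=\tfrac{3}{10}t^{10}+\tfrac{3}{11}t^{11},
\]
so that $dh=w\,dz$. For a smooth function $g$ of $t$ define
\[
Lg=\frac1{11!}\frac{\partial^{11}g}{\partial t^{11}}(0)-\frac1{10!}\frac{\partial^{10}g}{\partial t^{10}}(0).
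\]

\begin{lem}\label{functional}
One has $Lh\neq0$, and $L\bigl(\Phi(z(t),w(t))\bigr)=0$ for every smooth function $\Phi$ on $\C^2$.
\end{lem}

\begin{proof}
The first statement is clear. The functional $L$ only sees the holomorphic part of a Taylor series, so it suffices to treat $\Phi=z^jw^k$. The only such monomial which contains $t^{10}$ or $t^{11}$ is $zw=t^{10}+t^{11}$.
\end{proof}

The first example shows that smooth potentials need not exist on maximal spaces.

\begin{thm}\label{exmax}
There is a maximal surface with a smooth closed real $(1,1)$-form which has no smooth potential near some point.
\end{thm}

\begin{proof}
Use coordinates $(z,w,y_0,y_1,y_2)$ on $\C^5$. Near $0$ let $X=X_1\cup X_2$, where $X_2=\{y_0=y_1=y_2=0\}$ and $X_1$ is the image of
\[
(t,y)\mapsto(z(t),w(t),y,ty,t^2y).
\]
Away from $0$ the space $X$ is smooth or a normal crossing, hence maximal. A continuous weakly holomorphic germ at $0$ is a pair of holomorphic germs $f_1(t,y)$, $f_2(z,w)$ with $f_1(t,0)=f_2(z(t),w(t))$. Write
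\[
f_1(t,y)-f_2(z(t),w(t))=\sum_{j=0}^2t^jy\,g_j(t^3,y).
\]
Then the germ is the restriction of $f_2(z,w)+\sum_jy_jg_j(z,y_0)$. Thus $X$ is maximal.

The form $\theta=i(w\,dz\wedge d\bar y_0+\bar w\,dy_0\wedge d\bar z)$ vanishes on $X_2$ and equals $\idd(h\bar y+y\bar h)$ on $X_1$. So it is closed. A smooth potential $\Phi$ near $0$ would satisfy
\[
\Phi(z(t),w(t),y,ty,t^2y)=h\bar y+y\bar h+\re f(t,y)
\]
with $f$ holomorphic. Differentiating with respect to $\bar y$ at $y=0$ gives
\[
\sum_{j=0}^2\bar t^{\,j}\,\frac{\partial\Phi}{\partial\bar y_j}(z(t),w(t),0)=h(t)+\frac12\,\overline{\frac{\partial f}{\partial y}(t,0)}.
\]
The functional $L$ annihilates the left side and maps the right side to $Lh\neq0$. This is a contradiction.
\end{proof}

The second example is a principal elliptic bundle over a singular rational curve. Such bundles have been used to produce non-projective varieties since Raynaud \cite[Chapter XIII]{Ra}. The one below is chosen so that it carries a closed holomorphic connection form.

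\begin{thm}\label{excompact}
There is a compact surface, homeomorphic to the product of $\PP^1$ and an elliptic curve, which is weakly K\"ahler but not K\"ahler.
\end{thm}

\begin{proof}
Let $C$ be the projective curve obtained from $\PP^1$ by replacing the local ring at $0$ by $\C\{z(t),w(t)\}$. Let $T$ be the quotient of $\C$ by a lattice, and let $U$ be a small neighbourhood of $0\in C$. Glue $U\times T$, with coordinates $(t,\sigma)$, to $(C\setminus\{0\})\times T$, with coordinates $(t,s)$, by
\[
s=\sigma+h(t).
\]
This gives a compact surface $p\colon X\to C$. Its normalization $\nu\colon\PP^1\times T\to X$ has the global fiber coordinate $s$ and is a homeomorphism.

Over $U$ one has $ds=d\sigma+w\,dz$, so $ds$ is a smooth form on $X$. If $\omega_C$ is a K\"ahler form on $C$, then $p^*\omega_C+i\,ds\wedge d\bar s$ is closed. It is Hermitian, as one sees in the embedding $(z,w,\sigma)$. Hence $X$ is weakly K\"ahler.

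Suppose that $\omega$ is a K\"ahler form on $X$. By the $\partial\db$-lemma on $\PP^1\times T$,
\[
\nu^*\omega=a\,i\,ds\wedge d\bar s+b\,\idd\log(1+|t|^2)+\idd u
\]
with $a,b\in\R$ and $u$ smooth. Integration over a fiber of $p$ shows that $a>0$. Near a point over $0\in C$, the form $\omega$ has a smooth potential $\Phi(z,w,\sigma)$. In the coordinates $(t,\sigma)$ this gives
\[
\Phi(z(t),w(t),\sigma)=a|\sigma+h(t)|^2+b\log(1+|t|^2)+u+\re f(t,\sigma)
\]
with $f$ holomorphic. Apply $L$ with $\sigma$ fixed. By Lemma~\ref{functional} one obtains $0=a\bar\sigma\,Lh+Lu+\frac12Lf$, where $Lf$ is holomorphic in $\sigma$. Thus the smooth function $Lu$ on $T$ satisfies $\partial(Lu)/\partial\bar\sigma=-a\,Lh$ everywhere. Integration over $T$ gives $a\,Lh=0$, a contradiction.
\end{proof}

\section{The local \texorpdfstring{$\partial\db$}{ddbar}-lemma with singularities}\label{lemma}

This section contains the proof of the main result. After an outline in subsection~\ref{strategy}, potentials are constructed on a resolution in subsection~\ref{upstairs}. They are descended to a normal space in subsection~\ref{descent} and along the normalization in subsection~\ref{nonnormal}.

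\subsection{Strategy outline}\label{strategy}

The usual proof first writes $\theta=d\beta$ and then solves a $\db$-equation. On a resolution the second step meets an obstruction in $R^1\pi_*\OO_Y$, and this sheaf is non-zero if the singularities are not rational. Moreover, a smooth function on $Y$ which is constant on the fibers need not be smooth on $X$. Three observations deal with these difficulties.
\begin{enumerate}
\item By Proposition~\ref{formalpot}, one may assume that $\pi^*\theta$ is flat along a given fiber. Then $\beta$ can be chosen flat as well.
\item The obstruction class of a flat form vanishes on all infinitesimal neighbourhoods of the fiber, so it is zero. The resulting potential has a Taylor series which comes from $X$.
\item Potentials are unique up to pluriharmonic functions, and these descend. Hence one potential has the property in (2) along all nearby fibers, and Theorem~\ref{composite} applies.
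\end{enumerate}

\subsection{Existence of potentials on a resolution}\label{upstairs}

The notation of Section~\ref{formal} remains in force.

\begin{prop}\label{respot}
Let $\theta$ be a smooth closed real $(1,1)$-form on $X$.
\begin{enumerate}[(i)]
\item There is a real smooth function $u$ near $F$ with $\idd u=\pi^*\theta$.
\item For every such $u$ there is a real $\psi\in C^\infty(\C^N)$ such that $u-\pi^*\psi=O(|\pi|^m)$ near $F$ for every $m$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{formalpot}, one may assume that $\pi^*\theta$ is flat along $F$.

Let $\mathcal F^p$ be the sheaf of real smooth $p$-forms on $Y$ which are flat along $F$. The complex $(\mathcal F^\bullet,d)$ is exact at every point of $F$. In degree $0$ this holds because a flat constant is zero. In positive degrees one uses the radial homotopy operator on an adapted polydisc. It preserves flatness along $F$, since $F$ is invariant under $t\mapsto\lambda t$ for $0\leq\lambda\leq1$. The restrictions of the $\mathcal F^p$ to $F$ thus form a bounded exact complex of soft sheaves, and the complex of their sections over $F$ is exact. Therefore $\pi^*\theta=d\beta$ near $F$, where $\beta$ is real and flat along $F$.

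Let $\gamma$ be the $(0,1)$-part of $\beta$. Then
\[
\db\gamma=0,\qquad \pi^*\theta=\partial\gamma+\db\bar\gamma .
\]
By Remark~\ref{flat}, $\gamma$ is a smooth $\db$-closed form with values in the line bundle $I^m$, for every $m$. Its class in $(R^1\pi_*\OO_Y)_x$ thus comes from $(R^1\pi_*I^m)_x$, and it maps to zero in $H^1(F,\OO_Y/I^m)$. By Theorem~\ref{grauert} the class is zero. Hence $\gamma=\db v$ near $F$ with $v$ smooth, and
\[
\pi^*\theta=\partial\db(v-\bar v)=\idd(2\im v).
\]
This proves (i).

On a small adapted polydisc, solve $\db v_m=\gamma/t^{ma}$ with $v_m$ smooth. Then $h_m=v-t^{ma}v_m$ is holomorphic and $v-h_m=O(|\pi|^m)$ locally. A holomorphic function which is $O(|\pi|^m)$ lies in $I^m$. So the $h_m$ agree modulo $I^m$ on overlaps and are compatible for different $m$. They define an element of $\varprojlim H^0(F,\OO_Y/I^m)$.

Since $\pi_*\OO_Y=\OO_X$, Theorem~\ref{grauert} shows that this element is the pull-back of a formal series $\hat H(z)$. Let $H$ be a smooth function with Taylor series $\hat H(z)$. Then $v-\pi^*H=O(|\pi|^m)$ for all $m$, which proves (ii) for $u=2\im v$. By Lemma~\ref{ph}, any other $u$ differs from this one near $F$ by the real part of a holomorphic function. That function descends to $X$ and can be absorbed into $\psi$.
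\end{proof}

\subsection{Descent to normal spaces}\label{descent}

The function $\psi$ above depends on the point $x$. It remains to replace all these functions by a single one.

\begin{thm}\label{main}
Let $X$ be a normal complex space. Then every smooth closed real $(1,1)$-form $\theta$ on $X$ has smooth local potentials. In particular, $H^{1,1}_{\mathrm{BC}}(X,\R)=\widetilde H^{1,1}_{\mathrm{BC}}(X,\R)$.
\end{thm}

\begin{proof}
Let $x_0\in X$ be a point at which $X$ has positive dimension, and let $\pi_0\colon Y_0\to X$ be adapted to $x_0$. By Proposition~\ref{respot}(i) and the properness of $\pi_0$, one may shrink $X$ so that it is a closed analytic subset of a ball $B\subseteq\C^N$ and $\pi_0^*\theta=\idd u_0$ on all of $Y_0$.

Let $x\in X$ be arbitrary. Over a neighbourhood of $x$, choose a proper modification $\tau\colon Y\to Y_0$ such that $\pi=\pi_0\circ\tau$ is adapted to $x$. Proposition~\ref{respot}(ii), applied to $\tau^*u_0$, gives a smooth function $\psi_x$ with
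\[
\tau^*(u_0-\pi_0^*\psi_x)=O(|\pi-x|^m)\quad\text{near }\pi^{-1}(x)
\]
for every $m$. As $\tau$ is proper and surjective, $u_0-\pi_0^*\psi_x=O(|\pi_0-x|^m)$ near $\pi_0^{-1}(x)$. Since $\pi_0$ is locally Lipschitz, $u_0-\pi_0^*\psi_x$ is flat along $\pi_0^{-1}(x)$.

The map $\pi_0\colon Y_0\to B$ is proper and has the analytic image $X$. Theorem~\ref{composite} gives $u_0=\pi_0^*\varphi$ with $\varphi\in C^\infty(B)$, and one may take $\varphi$ real. Then $\idd\varphi=\theta$ on a dense subset of $X_\reg$, and hence on $X_\reg$.
\end{proof}

One consequence is a regularity statement for the operator $\idd$ across the singular set.

\begin{cor}
Let $X$ be normal and let $u$ be a real smooth function on $X_\reg$. If $\idd u$ is a smooth form on $X$, then $u$ extends to a smooth function on $X$.
\end{cor}

\begin{proof}
After subtracting a smooth local potential, one may assume that $u$ is pluriharmonic on $X_\reg$. On a normal space, plurisubharmonic functions extend across analytic sets of codimension at least two \cite{GR}. Applying this to $u$ and $-u$ shows that $u$ is locally bounded on $X$. Its pull-back to a resolution thus extends pluriharmonically. By Lemma~\ref{ph}, $u$ is locally the real part of a holomorphic function on $X$.
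\end{proof}

\subsection{Descent along the normalization}\label{nonnormal}

Now let $X$ be any reduced space, with normalization $\nu\colon X'\to X$. By Theorem~\ref{exmax}, smooth potentials cannot be expected. The following notion is the appropriate substitute.

\begin{defn}
A \emph{weak potential} of $\theta$ is a continuous real function $\varphi$ on $X$ such that $\nu^*\varphi$ is a smooth potential of $\nu^*\theta$.
\end{defn}

\begin{thm}\label{cont}
Every smooth closed real $(1,1)$-form $\theta$ on a reduced complex space $X$ has weak local potentials. If $X$ is maximal, then the difference of two weak potentials is locally the real part of a holomorphic function.
\end{thm}

\begin{proof}
Let $x\in X$ and $\nu^{-1}(x)=\{x_1,\dots,x_r\}$. By Theorem~\ref{main}, $\nu^*\theta$ has a smooth potential $\varphi$ near $\nu^{-1}(x)$. Let $S$ be a resolution of the reduction of $X'\times_XX'$. Denote the projections by $q_1,q_2\colon S\to X'$ and put $q=\nu q_1=\nu q_2$. This map is proper. A function on $X'$ is constant on the fibers of $\nu$ if and only if it is annihilated by $\delta=q_1^*-q_2^*$.

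One has $\idd\,\delta\varphi=q^*\theta-q^*\theta=0$. By Lemma~\ref{ph}, $\delta\varphi=\re h$ near $q^{-1}(x)$, where $h$ is holomorphic and real on $q^{-1}(x)$.

\begin{claim}
The germ $h$ lies in the image of the $\OO_{X,x}$-linear map $\delta\colon(\nu_*\OO_{X'})_x\to(q_*\OO_S)_x$.
\end{claim}

Choose a local embedding at each $x_j$, with coordinates $\zeta$, and let $\hat\varphi_j(\zeta,\bar\zeta)$ be the Taylor series of a real extension of $\varphi$. Put $\hat f_j=2\hat\varphi_j(\zeta,0)-\varphi(x_j)$. As $\nu$ is finite, these series define an element $\hat f$ of the $\mm_x$-adic completion of $(\nu_*\OO_{X'})_x$.

At $e\in q^{-1}(x)$, compare the holomorphic parts of the Taylor series in the equation $\delta\varphi=\re h$. Since $h(e)$ is real, the Taylor series of $h$ at $e$ equals $\delta\hat f$. Thus $h$ and $\delta\hat f$ have the same image in $H^0(q^{-1}(x),\OO_S/\mm_x^m\OO_S)$ for every $m$. By Theorem~\ref{grauert}, they are equal in the completion of $(q_*\OO_S)_x$. So the class of $h$ in the finite module $\operatorname{coker}\delta$ vanishes after completion, and it is zero by Krull's theorem. This proves the claim.

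Write $h=\delta f$. Then $\varphi-\re f$ is constant on the fibers of $\nu$ over a neighbourhood of $x$. As $\nu$ is proper and surjective, it descends to a continuous function, which is a weak potential.

Finally, let $g$ be the difference of two weak potentials. By Lemma~\ref{ph}, $\nu^*g=\re f$ near $\nu^{-1}(x)$, where $f$ is holomorphic and $f(x_j)=g(x)$ for all $j$. The holomorphic function $\delta f$ has real part zero and vanishes on $q^{-1}(x)$. So it vanishes near $q^{-1}(x)$, and $f$ descends to a continuous weakly holomorphic function on $X$. If $X$ is maximal, this function is holomorphic.
\end{proof}

\section{Weakly K\"ahler forms and K\"ahler forms}\label{weakly}

The potentials are now used to compare the two notions of a K\"ahler metric. Subsection~\ref{spaces} treats spaces and classes, subsection~\ref{forms} treats individual forms, and subsection~\ref{surface} contains the normal example.

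\subsection{Spaces and classes}\label{spaces}

A continuous function $\varphi$ on $X$ is \emph{strictly plurisubharmonic} if locally, for some $\varepsilon>0$, the function $\varphi-\varepsilon|z|^2$ is subharmonic on every holomorphic disc in $X$. By \cite[Theorem 5.3.1]{FN} and \cite{Ri}, such a function locally extends to a continuous strictly plurisubharmonic function on the ambient space. The following smoothing theorem is due to Varouchas.

\begin{thm}\label{varouchas}
Let $(U_\alpha)$ be an open covering of $X$, and let $\varphi_\alpha$ be continuous strictly plurisubharmonic functions on $U_\alpha$ whose differences are locally real parts of holomorphic functions. Then there are functions $\psi_\alpha$, locally restrictions of smooth strictly plurisubharmonic functions, with $\psi_\alpha-\psi_\beta=\varphi_\alpha-\varphi_\beta$.
\end{thm}

\begin{proof}
See \cite[Theorem 1]{Va}.
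\end{proof}

\begin{thm}\label{kaehler}
Let $\omega$ be a weakly K\"ahler form on a maximal complex space $X$. Then there is a continuous function $u$ on $X$, smooth on the normalization, such that $\omega+\idd u$ is a K\"ahler form on $X$. In particular, $X$ is K\"ahler. If $X$ is normal, then $u$ is smooth.
\end{thm}

\begin{proof}
Choose weak local potentials $\varphi_\alpha$ by Theorem~\ref{cont}. Locally $\omega$ is the restriction of a form which dominates $\varepsilon\,\idd|z|^2$. Outside a discrete set, a holomorphic disc in $X$ lifts locally to the normalization. There the pull-back of $\varphi_\alpha-\varepsilon|z|^2$ to the disc is smooth and subharmonic. It is continuous, so it is subharmonic on the whole disc. Hence $\varphi_\alpha$ is strictly plurisubharmonic.

By the second part of Theorem~\ref{cont}, one can apply Theorem~\ref{varouchas}. The functions $\psi_\alpha-\varphi_\alpha$ glue to the desired function $u$.
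\end{proof}

Theorem~\ref{excompact} shows that this statement fails for general reduced spaces, even compact ones.

\subsection{Individual forms}\label{forms}

On a normal space, a weakly K\"ahler form has a smooth potential. The remaining issue is whether its Levi form is positive on the whole Zariski tangent space. Embed $X$ minimally at $x=0$, so that its ideal lies in the square of the maximal ideal of $\C^N$. The torsion of $\Omega^1_{X,x}$ consists of the classes of holomorphic $1$-forms on $\C^N$ which restrict to zero on $X_\reg$. Call $x$ \emph{exceptional} if this torsion is not contained in $\mm_x\Omega^1_{X,x}$. This means that one of these forms is non-zero at $0$.

\begin{lem}\label{values}
Let $X$ be normal and minimally embedded in $\C^N$ at $x=0$.
\begin{enumerate}[(i)]
\item If a smooth function $\chi$ on $\C^N$ vanishes on $X$ near $0$, then $\partial\db\chi(0)=0$.
\item If $x$ is not exceptional and a smooth $(1,1)$-form $\Theta$ on $\C^N$ restricts to zero on $X_\reg$ near $0$, then $\Theta(0)=0$.
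\end{enumerate}
\end{lem}

\begin{proof}
Use the notation of Construction~\ref{complexification} and fix $y\in F$.

(i) The pull-back of the Taylor series $\hat\chi(z,w)$ vanishes at $(y,y)$. By Lemma~\ref{identity} it vanishes at every point of $E$. By Theorem~\ref{grauert}, $\hat\chi$ is zero in the completed local ring of $X\times\bar X$. So $\hat\chi$ lies in an ideal generated by series $f(z)$ and $\bar f(w)$ of order at least two. It therefore contains no monomial $z_jw_k$.

(ii) Let $M$ be the module of formal holomorphic $1$-forms at $0\in\C^N$, and let $M_r$ be the submodule of forms whose pull-back vanishes to order $r$ at $y$. Let $\alpha\in\bigcap_rM_r$. By Lemma~\ref{identity}, applied after pulling back to $Z$, the pull-back of $\alpha$ vanishes at every point of $F$. By Theorem~\ref{grauert}, $\alpha$ maps to zero in the completion of $(\pi_*\Omega^1_Y)_x$. Since completion is exact, $\alpha$ lies in the completion of the kernel of
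\[
\Omega^1_{\C^N,0}\to(\pi_*\Omega^1_Y)_x .
\]
The forms in this kernel vanish at $0$ by assumption. Hence $\alpha(0)=0$.

Chevalley's lemma on decreasing sequences of submodules of a finite module over a complete local ring gives an $r$ with $M_r\subseteq\bigcap_kM_k+\mm_0M$. All forms in $M_r$ thus vanish at $0$. Consequently there are linear functionals $\ell_j$ on the formal $1$-forms at $y$, depending only on finitely many coefficients, with
\[
\ell_j\Bigl(\pi^*\sum_k\alpha_k\,dz_k\Bigr)=\alpha_j(0).
\]
The Taylor series of $\pi^*\Theta$ at $y$ is a formally convergent sum of terms $\pi^*\alpha\wedge\overline{\pi^*\beta}$, with monomial forms $\alpha$ and $\beta$. Applying $\ell_j\otimes\bar\ell_k$ to it gives the coefficient $\Theta_{jk}(0)$. This series is zero, so $\Theta(0)=0$.
\end{proof}

\begin{thm}\label{criterion}
Let $X$ be a normal K\"ahler space. Then every weakly K\"ahler form on $X$ is a K\"ahler form if and only if $X$ has no exceptional point.
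\end{thm}

\begin{proof}
Suppose that there is no exceptional point, and let $\omega$ be weakly K\"ahler. In a minimal embedding at $x=0$, let $\Theta$ be a positive definite representative of $\omega$. By Theorem~\ref{main}, there is a smooth function $\varphi$ such that $\Theta-\idd\varphi$ restricts to zero on $X_\reg$. By Lemma~\ref{values}(ii), $\idd\varphi(0)=\Theta(0)$. So $\varphi$ is strictly plurisubharmonic near $0$, and $\omega$ is K\"ahler.

Conversely, let $x=0$ be exceptional. Let $\eta$ be a holomorphic $1$-form in a minimal embedding with $\eta|_{X_\reg}=0$ and $\eta(0)\neq0$. Let $\omega_0$ be a K\"ahler form on $X$, with strictly plurisubharmonic potential $\rho$ near $0$. After a linear change of coordinates and a rescaling of $\eta$, one has
\[
\idd\rho(0)=i\sum_jdz_j\wedge d\bar z_j,\qquad\eta(0)=dz_1 .
\]
Choose a smooth function $\chi\colon\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $\chi_\varepsilon=\chi(-\varepsilon\log|z|)$. This function is $1$ near $0$, and its support shrinks to $0$ as $\varepsilon\to0$. Its first and second derivatives are $O(\varepsilon/|z|)$ and $O(\varepsilon/|z|^2)$. Define the global closed form
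\[
\omega=\omega_0-2\,\idd\bigl(\chi_\varepsilon|z_1|^2\bigr).
\]
Near the support of $\chi_\varepsilon$ it is the restriction of
\begin{align*}
&\idd\rho-2\,\idd\bigl(\chi_\varepsilon|z_1|^2\bigr)+2i\chi_\varepsilon\,\eta\wedge\bar\eta\\
&\qquad=\idd\rho+2i\chi_\varepsilon(\eta\wedge\bar\eta-dz_1\wedge d\bar z_1)+O(\varepsilon).
\end{align*}
For small $\varepsilon$ this form is positive definite. Hence $\omega$ is weakly K\"ahler.

Suppose that $\omega$ has a strictly plurisubharmonic potential $\psi$ in this embedding. By Lemma~\ref{ph}, there is a holomorphic function $f$ such that $\psi-\rho+2|z_1|^2-\re f$ vanishes on $X$ near $0$. By Lemma~\ref{values}(i), the Levi form of $\psi$ at $0$ is that of $\rho-2|z_1|^2$, which has the eigenvalue $-1$. Thus $\omega$ is not a K\"ahler form.
\end{proof}

\begin{rem}
A weighted homogeneous point with positive weights is not exceptional. Indeed, take a weighted homogeneous minimal embedding and contract a form that vanishes on $X_\reg$ with the Euler field. The result lies in the ideal of $X$, so it has no linear term, and the form vanishes at $0$. In particular, on a space with quotient singularities every weakly K\"ahler form is a K\"ahler form.
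\end{rem}

\subsection{Example of a normal surface with an exceptional point}\label{surface}

The surface below is a finite quotient of the critical set of a family of functions, as in the classical construction of Legendrian varieties from generating families. The central member of the family does not lie in its Jacobian ideal, compare \cite{Sa}. The group action makes this function a minimal generator of the maximal ideal.

\begin{thm}\label{exnormal}
There is a normal projective surface with an exceptional point. It carries a weakly K\"ahler form which is not a K\"ahler form.
\end{thm}

\begin{proof}
Let the group $G$ of seventh roots of unity act on $\C^4$, with coordinates $\xi_1,\dots,\xi_4$, by the weights $(1,4,1,1)$. The action is free away from $0$. Let $R=\OO_{\C^4,0}^G$, and let $r_1,\dots,r_l$ be monomials which generate the algebra of invariant polynomials. They generate the maximal ideal $\nn$ of $R$.

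\begin{claim}
There is $k\geq9$ such that every invariant holomorphic $1$-form whose coefficients vanish to order at least $k-1$ at $0$ lies in $M_0=\sum_{i,j}R\,r_i\,dr_j$.
\end{claim}

Let $M$ be the finite $R$-module of invariant $1$-forms. Away from $0$ the quotient map is locally biholomorphic and some $r_i$ is a unit. So $M/M_0$ is supported at the origin, and $\nn^cM\subseteq M_0$ for some $c$. A form vanishing to high order lies in $\nn^c\Omega^1_{\C^4,0}$. If it is invariant, averaging over $G$ shows that it lies in $\nn^cM$. This proves the claim.

Let $\mathcal Q$ be the span of the invariant monomials with degree between $k$ and a large integer $k'$. For $Q\in\mathcal Q$ define the invariant polynomial $P$ and the subspace $X'\subseteq\C^4$ by
\[
P=\xi_1^7+\xi_2^7+\xi_1^2\xi_2^3+Q,\qquad X'=\{\partial_1P=\partial_2P=0\}.
\]

\begin{claim}
For general $Q$, the space $X'$ is a $G$-invariant normal surface containing $0$.
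\end{claim}

Let $p\neq0$, and let $g=\xi_j^{7k}$ with $\xi_j(p)\neq0$. The differentials of the $r_i$ span the cotangent space at $p$. Hence so do the differentials of $g$ and the $gr_i$, which lie in $\mathcal Q$ for large $k'$. The map $(p,Q)\mapsto(\partial_1P,\partial_2P)(p)$ is therefore a submersion on $(\C^4\setminus\{0\})\times\mathcal Q$. By Sard's theorem, $X'\setminus\{0\}$ is smooth of dimension two for general $Q$. Clearly $0\in X'$. So $X'$ is a two-dimensional complete intersection with at most an isolated singularity, and it is normal by Serre's criterion. It is invariant because $P$ is. This proves the claim.

Let $X=X'/G$ and let $x$ be the image of $0$. Then $X$ is a normal affine surface, and $\OO_{X,x}$ is the quotient of $R$ by $R\cap(\partial_1P,\partial_2P)$.

\begin{claim}
One has $P\notin\mm_x^2$.
\end{claim}

Denote by $c_{ij}(f)$ the coefficient of $\xi_1^i\xi_2^j$ in $f\in\OO_{\C^4,0}$, and put
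\[
\ell(f)=c_{23}(f)-\tfrac27\,c_{70}(f)-\tfrac37\,c_{07}(f).
\]
None of $\xi_1^7$, $\xi_2^7$, $\xi_1^2\xi_2^3$ is a product of two non-constant invariant monomials. Hence $\ell(\nn^2)=0$. The derivatives of $Q$ have order at least $8$, so for every germ $g$
\begin{align*}
\ell(g\,\partial_1P)&=\ell\bigl(g\,(7\xi_1^6+2\xi_1\xi_2^3)\bigr)=2c_{10}(g)-\tfrac27\cdot7c_{10}(g)=0,\\
\ell(g\,\partial_2P)&=\ell\bigl(g\,(7\xi_2^6+3\xi_1^2\xi_2^2)\bigr)=3c_{01}(g)-\tfrac37\cdot7c_{01}(g)=0.
\end{align*}
Thus $\ell$ descends to $\OO_{X,x}$ and annihilates $\mm_x^2$. But $\ell(P)=\frac27$, which proves the claim.

On $X'_\reg$ one has $dP=\partial_3Q\,d\xi_3+\partial_4Q\,d\xi_4$. By the first claim, the right side equals $\sum a_{ij}r_i\,dr_j$ with $a_{ij}\in R$. Therefore
\[
\eta=dP-\sum_{i,j}a_{ij}r_i\,dr_j\in\Omega^1_{X,x}
\]
vanishes on a dense open set and is a torsion element. Its image in $\Omega^1_{X,x}/\mm_x\Omega^1_{X,x}=\mm_x/\mm_x^2$ is the class of $P$, which is non-zero. So $x$ is exceptional. Take a normal projective compactification of the component of $X$ containing $x$, and apply Theorem~\ref{criterion}.
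\end{proof}

\section{Conclusion and further questions}\label{conclusion}

On a normal complex space, closed smooth $(1,1)$-forms and forms with smooth local potentials are the same objects (Theorem~\ref{main}). The two definitions of a K\"ahler space agree for maximal spaces (Theorem~\ref{kaehler}) and differ in general (Theorem~\ref{excompact}). On a normal K\"ahler space, the two definitions of a K\"ahler form agree precisely if there is no exceptional point (Theorem~\ref{criterion}), and such points do occur (Theorem~\ref{exnormal}). The following questions are not answered here.
\begin{enumerate}[(1)]
\item Which non-normal spaces admit smooth local potentials for all closed $(1,1)$-forms?
\item Can a rational singularity be exceptional?
\item Under which conditions on the singularities does the local $\partial\db$-lemma hold in higher bidegrees?
\item How many derivatives are lost if the form is only finitely differentiable?
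\end{enumerate}

\end{document}
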